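\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Rigorous bounds on the quantum phases of quasi-one-dimensional dipolar gases\\ at finite contact repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided bounds on the Luttinger parameter $K$ of the quasi-one-dimensional dipolar Bose gas with a finite contact strength $C$ and a dipolar strength $D$. We first show that, for $D\le C^3/(4\sqrt{2\pi}\,C+16)$, the ground state is log-concave in the ordered sector at every density and particle number. In this region we obtain $0.625-7.4/C+0.231D\le K^{-2}\le 1+0.503D$ at unit density, and the upper bound holds for all $C$. The bounds certify explicit super-Tonks-Girardeau and quasicrystal regions, and a companion bound certifies a superfluid region. They place the quasicrystal boundary below the value reported from continuous matrix product states. For large $D$ in the same region, we prove $K=\pi(\kappa D)^{-1/2}[1+O(D^{-1/2})]$ with an explicit $\kappa$, whether $K$ is read from the compressibility or from the structure factor. Finally, we show that the compressibility obeys this law for every $C\ge0$ after averaging over the density.
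\end{abstract}
\maketitle

\section{Introduction}

Experiments with dysprosium atoms in tight waveguides now realize one-dimensional (1D) Bose gases in which contact and dipolar interactions can be tuned separately~\cite{kao,li}. The dipolar tail destroys the integrability of the Lieb-Liniger (LL) model~\cite{LL}, and it can drive the Luttinger parameter $K$~\cite{haldane} below the Tonks-Girardeau (TG) value $K=1$. For strictly 1D dipoles, Arkhipov {\it et al.}~\cite{arkhipov} and Citro {\it et al.}~\cite{citro} followed this crossover by quantum Monte Carlo, and Astrakharchik and Lozovik treated its crystalline end in the harmonic approximation~\cite{astra}. For the quasi-1D gas, De Palo {\it et al.} estimated $K$ from a variational equation of state~\cite{depalo}. Peng {\it et al.}~\cite{peng} then computed a phase diagram with continuous matrix product states (CMPS). Following Rinc\'on {\it et al.}~\cite{rincon}, they call the gas superfluid for $K>1$, super-TG for $1/2<K<1$, and a quasicrystal for $K<1/2$. These calculations do not provide rigorous error bounds. The difficulty is that $K$ is a second derivative of the energy, so that a variational energy does not bound it.

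Rigorous control of non-integrable Luttinger liquids is available at weak coupling on a lattice~\cite{bfm}. At strong coupling, the natural tool is the log-concavity method of Brascamp and Lieb~\cite{BL}, who used it to prove crystallization of the 1D quantum plasma (see also Ref.~\cite{JJ}). That method applies to impenetrable particles, whose wave function vanishes on the boundary of the ordered sector. Quasi-1D dipoles have a bounded potential and can pass through each other, so their wave function obeys a Robin condition instead. Andrews {\it et al.} showed that Robin ground states need not be log-concave~\cite{ACH}. Positive results for a large Robin parameter~\cite{CF,YZ} concern smooth uniformly convex domains, with a threshold that depends on the domain. They do not cover the ordered sector, which has corners and whose dimension grows with the particle number.

In this work, we prove log-concavity for penetrable dipolar bosons under a condition that involves only the two-body problem. We then convert it into a lower bound on the stiffness of the gas, which is the estimate needed to establish $K<1$ or $K<1/2$. The results are explicit regions belonging to each of the three phases, and the exact strong-coupling law for $K$. To our knowledge, they are the first rigorous upper bounds on $K$ for this gas at finite contact strength.

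Section~\ref{model} sets up the model and expresses $K$ through a minimum principle. Section~\ref{resu} treats log-concavity, the phase diagram, strong coupling, and the structure factor. Section~\ref{concl} discusses the scope of the results.

\section{Quasi-1D dipolar Bose gases}\label{model}

We use the dimensionless Hamiltonian of Ref.~\cite{peng}, Eqs.~(13) and (14). In first quantization it reads
\begin{align}
H=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}\big[2C\delta(x_i-x_j)+W(|x_i-x_j|)\big],\qquad W=2Dv,\label{H}
\end{align}
where $0\le C<\infty$, $D>0$, and~\cite{sinha}
\begin{align}
v(r)=-2r+\sqrt{2\pi}\,(1+r^2)e^{r^2/2}\operatorname{erfc}(r/\sqrt2).
\end{align}
The $N\ge3$ bosons live on a ring of length $L=Na$, with density $n=1/a$, and $W$ is summed over periodic images. Let $I_p(r)=\int_0^\infty t^pe^{-t^2/2-rt}dt$. Integration by parts gives $(p+1)I_p=I_{p+2}+rI_{p+1}$, and hence
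\begin{align}
v^{(p)}=2(-1)^pI_{p+2},\qquad rI_{p+1}\le(p+1)I_p,\qquad v(0)=\sqrt{2\pi},\qquad v'(0)=-4.\label{Ip}
\end{align}

Let $e(a)$ be the ground-state energy per particle. We define $K$ by the standard relation for a Galilean invariant gas~\cite{haldane,depalo},
\begin{align}
K^{-2}=\frac{a^2\,\Xi}{2\pi^2},\qquad \Xi=a^2e''(a).\label{K}
\end{align}
In the thermodynamic limit, $K^{-2}$ denotes any limit point of this quantity. Our estimates vary continuously with $a$, uniformly in $N$, so they also hold for the second difference quotients of the limiting energy.

\subsection{Ordered sector}

We order the particles, set $x_{j+N}=x_j+L$, and write $r_{jm}=x_{j+m}-x_j$ and $r_j=r_{j1}$. The configuration space $\Omega$ is the set where all $r_j\ge0$, with $x$ and $x+L(1,\dots,1)$ identified. Its face $F_j=\{r_j=0\}$ has inward unit normal $\nu=d_j/\sqrt2$, where $d_j=\nabla r_j$. One has $d_j\cdot d_j=2$ and $d_j\cdot d_{j\pm1}=-1$, and all other products vanish. The ground state $\psi>0$ minimizes
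\begin{align}
\int_\Omega\big(|\nabla\psi|^2+\cU\psi^2\big)+\frac{C}{\sqrt2}\int_{\partial\Omega}\psi^2,\qquad \cU=\sum_{j=1}^N\sum_{m\ge1}W(r_{jm}),\label{form}
\end{align}
and satisfies $d_j\cdot\nabla\ln\psi=C$ on $F_j$. By uniqueness, it is invariant under translations and cyclic relabeling.

We denote averages with the weight $\psi^2$ by $\E$, and define
\begin{align}
\langle\phi\rangle=\sum_{m\ge1}\E\,\phi(r_{0m}),\qquad [\phi]=\sum_{m\ge1}\phi(ma).
\end{align}
Since $\E r_{0m}=ma$, Jensen's inequality gives $\langle\phi\rangle\ge[\phi]$ for convex $\phi$. The energy is $e=T+V_c+\langle W\rangle$, where $T$ and $V_c$ are the kinetic and contact energies per particle.

The corners of $\Omega$ cause no loss of regularity at the order we need. The polynomial
\begin{align}
\Theta=\frac{C}{2L}\sum_{1\le i<k\le N}(x_k-x_i)(L-x_k+x_i)\label{Theta}
\end{align}
satisfies $d_j\cdot\nabla\Theta=C$ on $F_j$. Thus $\varphi=e^{-\Theta}\psi$ solves $\Delta\varphi=-2\nabla\Theta\cdot\nabla\varphi+q\varphi$ with Neumann conditions and a smooth $q$. The reflections of $\Omega$ in its faces tile space, so we may extend $\varphi$ evenly and use interior estimates~\cite{GT}. Even extension preserves H\"older and Lipschitz continuity of the right-hand side. We obtain successively $\varphi\in C^{1,\alpha}$, $C^{2,\alpha}$, and $W^{3,p}$ for all $p<\infty$. Harnack's inequality gives $\varphi>0$ up to the boundary. As the eigenvalue is simple, $\varphi$ depends smoothly on $(L,C,D)$ in $C^{2,\alpha}$.

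We now introduce
\begin{align}
p=-\nabla\ln\psi,\qquad A=-\nabla^2\ln\psi,\qquad \cL=\Delta-2p\cdot\nabla .
\end{align}
With Neumann conditions, $-\cL$ is unitarily equivalent to $H-Ne$. Differentiating the Schr\"odinger equation gives
\begin{align}
\cL p=-\nabla\cU,\qquad \cL A=2A^2-\nabla^2\cU .\label{ricc}
\end{align}
Because $d_j\cdot p$ is constant on $F_j$, the normal $d_j$ is an eigenvector of $A$ there.

We call $g$ admissible if it has the above regularity and $\partial_\nu g=0$ on all faces. The same reflection argument shows that $\cL g=\chi$ has an admissible solution for every Lipschitz $\chi$ with $\E\chi=0$. Integration by parts yields
\begin{align}
\E\tr A=N(2T+V_c),\qquad \E\tr(A\nabla^2g)=\E\,\nabla\cU\cdot\nabla g.\label{ibp}
\end{align}
The second identity has no boundary term, since $A\nu$ is normal and $\nabla g$ is tangential.

\subsection{Scaling analyses}

To compute $\Xi$, we combine a dilation with an internal rearrangement of the particles. This is a second variation along a transport map in the sense of McCann~\cite{mccann}. Related formulas for the kinetic term, without a contact interaction, appear in Refs.~\cite{ledoux,CS}. Let $\eta=\tau x+\nabla g$ with $\tau\in\{0,1\}$ and $g$ admissible. We set $\eta_{j+N}=\eta_j+\tau L$ and $M=\nabla\eta$, and define
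\begin{align}
\cQ[\eta]=\tfrac12\E|\cL\eta|^2+2\,\E\tr(MAM)+\E\sum_{j=1}^N\sum_{m\ge1}W''(r_{jm})(\eta_{j+m}-\eta_j)^2.\label{Q}
\end{align}

\medskip\noindent{\bf Lemma 1.} {\it For all $C\ge0$,}
\begin{align}
\cQ[\nabla g]=\tfrac12\E|\nabla\cL g|^2,\qquad N\Xi=\min_g\cQ[x+\nabla g].\label{minp}
\end{align}

\noindent{\it Proof.} For small $\epsilon$, the map $x\mapsto x+\epsilon\eta$ takes $\Omega$ onto the sector of length $(1+\epsilon\tau)L$. Consider the normalized state
\[
\psi_\epsilon(x+\epsilon\eta)=\psi(x)\det(1+\epsilon M)^{-1/2}.
\]
Its kinetic energy is $\E|(1+\epsilon M)^{-1}[p+\frac12\nabla\ln\det(1+\epsilon M)]|^2$. Since $M$ is symmetric and $\nabla\tr M=\Delta\eta$, the coefficient of $\epsilon^2$ is
\[
\tfrac14\E|\cL\eta|^2+\E\big(2p\cdot M^2p-p\cdot M\Delta\eta-\tfrac12p\cdot\nabla\tr M^2\big).
\]
The expression in parentheses equals $\tr(MAM)-\psi^{-2}\nabla\cdot(\psi^2M^2p)$. On a face, $M\nu=M_{\nu\nu}\nu$ and $\nu\cdot p=-C/\sqrt2$. The divergence therefore contributes $-(C/\sqrt2)\int_{\partial\Omega}\psi^2M_{\nu\nu}^2$. The contact energy of $\psi_\epsilon$ is $(C/\sqrt2)\int_{\partial\Omega}\psi^2/(1+\epsilon M_{\nu\nu})$, and its $\epsilon^2$ coefficient cancels this contribution exactly. Adding the dipolar term, we find that the energy of $\psi_\epsilon$ has second derivative $\cQ[\eta]$ at $\epsilon=0$.

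After the dilation is undone, $\psi_\epsilon=\psi(1-\frac\epsilon2\cL g)+o(\epsilon)$ in $H^1$. For $\tau=0$ this gives the first identity. For $\tau=1$, the variational principle gives $\cQ\ge N\Xi$. The true ground state, scaled back to $\Omega$, is $\psi(1+\epsilon\chi)+O(\epsilon^2)$ with $\E\chi=0$. If we choose $\cL g=-2\chi$, the two states differ by $o(\epsilon)$ in $H^1$. Their energies then differ by $o(\epsilon^2)$, so equality is attained. \eop

\medskip
The choice $g=0$ gives the usual scaling bound, valid for all $C\ge0$:
\begin{align}
\Xi\le\Xi_+\equiv6T+2V_c+\langle r^2W''\rangle.\label{upper}
\end{align}
A lower bound must hold for every $g$. The only term of Eq.~\eqref{Q} without an evident sign is the one containing $A$.

\section{Analytical results}\label{resu}

Most of the results below concern the region
\begin{align}
D\le D_{\max}(C)\equiv\frac{C^3}{4\sqrt{2\pi}\,C+16}.\label{region}
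\end{align}
For $C=10$, $15$, and $100$, it extends to $D\approx8.6$, $20$, and $980$, respectively. We first prove that $A\ge0$ there, and then draw the consequences for $K$.

\subsection{Log-concavity of the ground state}

\noindent{\bf Theorem 1.} {\it Under condition \eqref{region}, $A\ge0$ throughout $\Omega$, for all $N$ and $L$.}

\medskip
The condition is asymptotically sharp at the two-body level. For two particles and $L\to\infty$, the logarithm of the relative wave function has second derivative $\sqrt{2\pi}D-C^2/4$ at contact. Log-concavity thus fails for $D>C^2/(4\sqrt{2\pi})$, which is the large-$C$ form of $D_{\max}$.

The proof compares $\nabla\ln\psi$ with the solution of a 1D problem, an idea we take from Andrews and Clutterbuck~\cite{AC}. It ends with a continuity argument of the kind used in Ref.~\cite{SWYY}. The new step is an exact balance between the boundary fluxes of neighboring bonds, which makes the threshold independent of $N$.

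\medskip\noindent{\it Proof. Step 1: the two-body problem.} Let $u''=Wu/2$ on $[0,\infty)$, with $u(0)=1$ and $u'(0)=C/2$. Put $f=u'/u>0$ and $b=-f'=f^2-W/2$. Then
\begin{align}
2f''+4ff'=W',\qquad (u^2b)'=-\tfrac12u^2W',\qquad (u^2b')'=u^2\big(2b^2-\tfrac12W''\big).\label{two}
\end{align}
We have $b(0)=C^2/4-\sqrt{2\pi}D$ and $b'(0)=4D-Cb(0)$. Condition \eqref{region} says precisely that $b'(0)\le0$. It implies $b(0)>0$, and hence $b>0$ everywhere.

Suppose that $b'>0$ at some point, and let $r_*$ be the last zero of $b'$ before it. Then $2b^2-W''/2=b''\ge0$ at $r_*$. This quantity increases as long as $b'>0$, because $W'''<0$. By Eq.~\eqref{two}, $b'$ then stays positive for all $r>r_*$. This forces $f\to-\infty$, contradicting $f>0$. Hence
\begin{align}
0<b(r)\le b(0).\label{bmax}
\end{align}

\noindent{\it Step 2: a gradient estimate.} We claim that $Y_j\equiv d_j\cdot\nabla\ln\psi-2f(r_j)\le0$ for every $j$. Note that $Y_j=0$ on $F_j$. By convexity of $W$,
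\[
d_j\cdot\nabla\cU=2W'(r_j)+\sum_{k<j}\big[W'(x_{j+1}-x_k)-W'(x_j-x_k)\big]+\sum_{k>j+1}\big[W'(x_k-x_j)-W'(x_k-x_{j+1})\big]\ge2W'(r_j).
\]
Also $\cL f(r_j)=2f''+2(Y_j+2f)f'$. Equations \eqref{ricc} and \eqref{two} therefore give
\begin{align}
\cL Y_j\ge4b(r_j)Y_j.\label{sub}
\end{align}
On $F_k$, write $Ad_k=\lambda_kd_k$. Then
\begin{align}
d_k\cdot\nabla Y_j=(d_k\cdot d_j)\,[2b(r_j)-\lambda_k]\quad\text{on }F_k.\label{flux}
\end{align}
Thus $\partial_\nu Y_j=0$ on $F_k$ unless $j=k$ or $j=k\pm1$. By Eq.~\eqref{bmax},
\[
\partial_\nu Y_{k\pm1}\ge-\tfrac12\partial_\nu Y_k\quad\text{on }F_k.
\]

Let $\Phi_k=\int_{F_k}\psi^2(\partial_\nu Y_k)_+$ and $\chi_\epsilon(y)=\min(y_+/\epsilon,1)$. We multiply Eq.~\eqref{sub} by $\psi^2\chi_\epsilon(Y_j)$ and integrate by parts:
\[
4\,\E\big[b(r_j)Y_j\chi_\epsilon(Y_j)\big]\le-\frac1\epsilon\int_{0<Y_j<\epsilon}\psi^2|\nabla Y_j|^2+\frac{\Phi_{j-1}+\Phi_{j+1}}2.
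\]
Consider a normal segment that leaves $F_j$ at a point where $\partial_\nu Y_j>0$. Since $Y_j$ is $C^1$ and vanishes on $F_j$, the integral of $\epsilon^{-1}\psi^2(\partial_\nu Y_j)^2$ over the initial part where $0<Y_j<\epsilon$ tends to the boundary value of $\psi^2\partial_\nu Y_j$. By Fatou's lemma, the first term on the right has upper limit at most $-\Phi_j$ as $\epsilon\to0$. On summing over $j$, the fluxes cancel and leave $\sum_j\E[b(r_j)(Y_j)_+]\le0$. This proves the claim.

In particular $\partial_\nu Y_k\le0$ on $F_k$. Equation~\eqref{flux} then gives
\begin{align}
\lambda_k\ge2b(0)>0\quad\text{on the closed face }F_k.\label{normal}
\end{align}

\noindent{\it Step 3: continuity.} The couplings $(sC,s^3D)$ satisfy condition \eqref{region} for all $0<s\le1$. We restrict $A$ to vectors orthogonal to its translational zero mode $(1,\dots,1)$. For small $s$, the Neumann problem for $\varphi$ has drift $O(s)$ and potential $O(s^2)$, up to a constant. Hence $\varphi=\text{const}+O(s^2)$ in $C^{2,\alpha}$. By Eq.~\eqref{Theta}, $A=sCN/L+O(s^2)$, which is positive definite.

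Suppose that positive definiteness first fails at some $s\le1$. Then $A\ge0$ in $\Omega$, and $A(x_*)\xi=0$ for some point $x_*$ and some $\xi\ne0$. By Eq.~\eqref{normal}, $\xi$ is tangent to every face through $x_*$. We may therefore differentiate the weak form of the equation for $\ln\psi$ twice along $\xi$ near $x_*$. The function $Z=\xi\cdot A\xi\ge0$ is then a weak solution of
\[
\cL Z=2|A\xi|^2-\xi\cdot(\nabla^2\cU)\xi
\]
with Neumann conditions. The right-hand side is strictly negative near $x_*$, because $W''>0$. After even reflection in the faces through $x_*$, $Z$ is a nonnegative supersolution of an equation with bounded drift, and it vanishes at an interior point. The strong maximum principle (Ref.~\cite{GT}, Theorem 8.19) makes $Z$ vanish near $x_*$. This contradicts $\cL Z<0$. \eop

\subsection{Luttinger parameter}

We can now bound the phase boundaries at the density used in Ref.~\cite{peng}.

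\medskip\noindent{\bf Theorem 2.} {\it Let $n=1$ and $N\to\infty$. For all $C\ge0$,
\begin{align}
K^{-2}\le\min\{1+0.503D,\ 0.304C+0.982D\}.\label{Kup}
\end{align}
Under condition \eqref{region},}
\begin{align}
K^{-2}\ge0.625-7.4/C+0.231D.\label{Klow}
\end{align}

\noindent{\it Proof. Step 1: pair sums.} Let $\hat\phi$ be the Fourier transform of $\phi(|r|)$, and let $S(k)=N^{-1}\E|\sum_je^{ikx_j}|^2$ be the structure factor. For $n=1$, Poisson summation gives
\begin{align}
\langle\phi\rangle=\int_0^\infty\!\phi\,dr-\frac{\phi(0)}2+\frac1{2L}\sum_{k\ne0}S(k)\hat\phi(k),\qquad
[\phi]=\int_0^\infty\!\phi\,dr-\frac{\phi(0)}2+\sum_{m\ge1}\hat\phi(2\pi m).\label{pois}
\end{align}
Write $v=\int_0^\infty w(t)e^{-tr}dt$ with $w=2t^2e^{-t^2/2}$. The integrals of $w/t$, $wt$, and $wt^3$ are $2$, $4$, and $16$. The functions $\phi_1=v-rv'$ and $\phi_2=\phi_1-r^2v''$ have nonnegative transforms,
\[
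\hat\phi_1=\int_0^\infty\frac{4t^3\,w\,dt}{(t^2+k^2)^2}\le\frac{64}{k^4},\qquad
\hat\phi_2=\int_0^\infty\frac{16t^3k^2\,w\,dt}{(t^2+k^2)^3}.
\]
Jensen's inequality for the weight $wt/4$ gives $\hat v=\int2tw\,dt/(t^2+k^2)\ge8/(k^2+4)$. With $z=\sqrt{\pi/2}$, Eq.~\eqref{pois} yields
\begin{align}
\langle\phi_1\rangle\ge4-z,\qquad\langle\phi_2\rangle\ge-z,\qquad[\phi_1]\le4-z+\tfrac2{45},\qquad[v]\ge1-z+\coth1>1.0597.\label{sums}
\end{align}

\noindent{\it Step 2: trial states.} The TG state has kinetic energy $\pi^2/3$ per particle, no contact energy, and pair correlation $1-\sin^2(\pi r)/(\pi r)^2$. With $y=t/2\pi$,
\[
\langle e^{-tr}\rangle_{\rm TG}=\frac1t-\frac12+\frac t{4\pi^2}\Big[2-2\ln y+\int_0^1\ln(1+y^2s^2)\,ds\Big].
\]
The last integral is at most $y^2/3$. Under the weight $wt/4$, the mean of $\ln t^2$ is $\ln2+1-\gamma_E$, where $\gamma_E$ is Euler's constant. Therefore
\[
\langle v\rangle_{\rm TG}\le2-z+\frac1{\pi^2}\Big[1+\gamma_E+\ln(2\pi^2)+\frac1{3\pi^2}\Big]<1.2122.
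\]
This state and the constant wave function give, respectively,
\begin{align}
e\le\pi^2/3+2.4244D,\qquad e\le C+4D.\label{trial}
\end{align}

\noindent{\it Step 3: upper bound.} By Eq.~\eqref{Ip}, $(\phi_1-4v)''=2(rI_5-5I_4)\le0$. Hence $\langle\phi_1\rangle\le[\phi_1]+4(\langle v\rangle-[v])$. Since $r^2v''=\phi_1-\phi_2$, Eq.~\eqref{sums} gives
\[
\langle r^2v''\rangle\le4+\tfrac2{45}+4(\langle v\rangle-[v]).
\]
Equation~\eqref{upper} then implies $\Xi\le6(e-2D[v])+8.089D$. Inserting Eqs.~\eqref{sums} and \eqref{trial}, we find $\Xi\le2\pi^2+9.92D$ and $\Xi\le6C+19.38D$. These prove Eq.~\eqref{Kup}.

\medskip\noindent{\it Step 4: an inequality for the potential.} We need
\begin{align}
v'^2\le\frac8{3\pi}\,vv'',\label{theta}
\end{align}
which is an equality at $r=0$. Normalize $t^2e^{-t^2/2-rt}$ and rescale it to unit mean. The result is a probability density $\rho_r(s)\propto s^2e^{-\alpha_rs^2-\beta_rs}$ with second moment $I_2I_4/I_3^2=vv''/v'^2$. Here $\beta_0=0$, and $\beta_r>0$ for $r>0$.

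If $\alpha_r\ge\alpha_0$, then $\rho_r/\rho_0$ is strictly decreasing and the means differ. So $\alpha_r<\alpha_0$, and $\ln(\rho_r/\rho_0)$ is convex. As the masses and means agree, $\rho_r-\rho_0$ changes sign exactly twice, at points $s_1<s_2$, and is negative between them. Thus $\int(s-s_1)(s-s_2)(\rho_r-\rho_0)\,ds\ge0$. The second moment is therefore smallest at $r=0$, which is Eq.~\eqref{theta}.

\medskip\noindent{\it Step 5: lower bound.} Let $\eta=x+\nabla g$, so that $M=1+\nabla^2g$. Theorem~1 gives $\tr[(M-\frac34)A(M-\frac34)]\ge0$, that is,
\[
2\tr(MAM)\ge\tfrac{15}8\tr A+3\tr(A\nabla^2g).
\]
We drop the first term of Eq.~\eqref{Q} and apply Eq.~\eqref{ibp}. A pair with $r=r_{jm}$ and $\zeta=\eta_{j+m}-\eta_j$ then contributes
\[
W''\zeta^2+3W'(\zeta-r)\ge-3rW'-\frac{9W'^2}{4W''}\ge-3rW'-\frac6\pi W.
\]
The right-hand side does not involve $g$. With $\Lambda=3+6/\pi$, Lemma~1 gives
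\begin{align}
\Xi\ge\tfrac{15}8(2T+V_c)+6D\langle\phi_1\rangle-\Lambda\langle W\rangle.
\end{align}
We substitute $\langle W\rangle=e-T-V_c$ and use Eqs.~\eqref{sums} and \eqref{trial}:
\[
\Xi\ge\big(\tfrac{15}4+\Lambda\big)(T+0.783V_c)-\Lambda\pi^2/3+4.576D.
\]
The combination $T+0.783V_c$ is at least the LL ground-state energy at coupling $\gamma=0.783C$. The Lieb equation bounds the density of rapidities by $(1+2/\gamma)/2\pi$. The LL energy is therefore at least $(\pi^2/3)(1+2/\gamma)^{-2}\ge(\pi^2/3)(1-4/\gamma)$~\cite{LL,ARS}. Dividing by $2\pi^2$ gives Eq.~\eqref{Klow}. \eop

\medskip
Theorem~2 certifies the following parts of the $C$-$D$ plane:
\begin{center}
\begin{tabular}{lcl}
\hline\hline
Phase & Criterion & Sufficient condition at $n=1$\\
\hline
Superfluid & $K>1$ & $0.304C+0.982D<1$\\
Super-TG & $\quad1/2<K<1\quad$ & $1.63+33/C<D<5.96$ and $D\le D_{\max}(C)$\\
Quasicrystal & $K<1/2$ & $14.7+33/C<D\le D_{\max}(C)$\\
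\hline\hline
\end{tabular}
\end{center}
All three sets are nonempty. The second contains $(C,D)=(10,5.5)$ and the third contains $(15,18)$.

Reference~\cite{peng} reports that the quasicrystal requires $D\gtrsim16.1$, this minimum being reached as $C\to\infty$. For the Hamiltonian \eqref{H}, Theorem~2 confines the boundary in that limit to $5.96\le D\le14.7$. At $D=16.1$ and $C\ge10^3$, it gives $K<0.481$. The reported value is thus incompatible with the printed Hamiltonian and the relation \eqref{K}. Half of that value does lie in our interval, which suggests a factor of two in the normalization of the interaction. We have not verified this explanation.

\subsection{Strong dipolar coupling}

The slopes in Theorem~2 differ by about a factor of two. For large $D$, a different use of Theorem~1 closes this gap. Define
\begin{align}
\kappa(a)=a^4\sum_{m\ge1}m^2v''(ma),\qquad\kappa(1)\approx3.91.
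\end{align}

\noindent{\bf Theorem 3.} {\it Let $J\subset(0,\infty)$ be a compact interval. There are constants $c$ and $D_0$, depending only on $J$, such that the following holds for all $D\ge D_0$ and all $N$.

(a) Under condition \eqref{region}, for every $a\in J$,
\begin{align}
\Big|K^{-2}-\frac{\kappa(a)D}{\pi^2}\Big|\le c\sqrt D.\label{law}
\end{align}

(b) For every $C\ge0$, one has $K^{-2}\le\kappa D/\pi^2+c\sqrt D$ on $J$, and}
\begin{align}
\int_J\Big|K^{-2}-\frac{\kappa(a)D}{\pi^2}\Big|\,da\le c\sqrt D.\label{L1}
\end{align}

Part (a) says that $K\approx1.59/\sqrt D$ at unit density. Part (b) shows that, even for $C=0$, the spacings $a\in J$ at which $K<1/2$ fails form a set of measure $O(D^{-1/2})$.

We shall use three standard facts~\cite{LV}. Marginals of a log-concave density are log-concave. A real log-concave variable $X$ with standard deviation $\sigma$ has density at most $1/\sigma$. Its moments satisfy $(\E|X|^p)^{1/p}\le2p\,\E|X|$ for integers $p\ge1$.

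\medskip\noindent{\it Proof.} As a trial state, place each particle in an even bump of width $aD^{-1/4}/4$ around its own lattice site. There is no contact energy, and a second-order Taylor expansion of $W$ gives $e\le2D[v]+c\sqrt D$. Since $\langle v\rangle\ge[v]$, it follows that
\begin{align}
T+V_c\le c\sqrt D,\qquad0\le\langle v\rangle-[v]\le c/\sqrt D.\label{apriori}
\end{align}
By Eq.~\eqref{Ip}, $(r^2v'')''=2(2I_4-4rI_5+r^2I_6)\le12v''$. Hence $\langle r^2v''\rangle\le[r^2v'']+12(\langle v\rangle-[v])$, and
\begin{align}
\Xi\le\Xi_+\le2D[r^2v'']+c\sqrt D.\label{Xiplus}
\end{align}
This is the pointwise bound in (b).

The function $R(a)=e-2D[v]$ thus obeys $0\le R\le c\sqrt D$ and $R''\le c\sqrt D$ on a neighborhood of $J$. Taylor's formula gives $|R'|\le c\sqrt D$ on $J$. Therefore $\int_J|R''|=2\int_J(R'')_+-\int_JR''\le c\sqrt D$, which proves Eq.~\eqref{L1}.

For (a), introduce the effective spring constants
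\begin{align}
s_m=\big\{\E\,[1/W''(r_{0m})]\big\}^{-1}.
\end{align}
By Theorem~1, the first two terms of Eq.~\eqref{Q} are nonnegative. For $\eta=x+\nabla g$ we have $\sum_j(\eta_{j+m}-\eta_j)=mL$. The Cauchy-Schwarz inequality, applied for each $m$, gives
\begin{align}
\Xi\ge a^2\sum_{m\ge1}m^2s_m.\label{springs}
\end{align}

It remains to estimate $s_m$. Let $\sigma^2=\Var r_0$. Each term of $\langle v\rangle-[v]$ is nonnegative, and
\[
v(r)-v(a)-v'(a)(r-a)\ge c^{-1}\min\{(r-a)^2,|r-a|\}.
\]
Since $r_0$ is log-concave, $|r_0-a|\ge\sigma/4$ with probability at least $1/2$. Equation~\eqref{apriori} then gives $\sigma^2\le c/\sqrt D$ for large $D$. As $r_{0m}$ is a sum of $m$ spacings, $\Var r_{0m}\le m^2\sigma^2$.

The function $v''$ is a mixture of exponentials and hence log-convex. Therefore $v''(ma)/v''(r_{0m})\le e^X$, where
\[
X=\frac{I_5(ma)}{I_4(ma)}\,(r_{0m}-ma),\qquad\frac{I_5(ma)}{I_4(ma)}\le\frac5{ma}.
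\]
The variable $X$ is centered and log-concave, with variance at most $25\sigma^2/a^2$. Expanding the exponential and using the moment bound gives $\E e^X\le1+c/\sqrt D$. Thus, uniformly in $m$ and $N$,
\begin{align}
s_m\ge(1-c/\sqrt D)\,W''(ma).\label{sm}
\end{align}
Equations \eqref{Xiplus}, \eqref{springs}, and \eqref{sm} prove Eq.~\eqref{law}. \eop

\subsection{Structure factor and position fluctuations}

The Luttinger parameter can also be read from $S(k)\simeq K|k|/(2\pi n)$, as is done in Ref.~\cite{peng}. We show that this definition obeys the same strong-coupling law. To avoid assuming that the slope exists, we average it against a nonzero real function $h\in C_c^\infty(\mathbb R)$. Let
\begin{align}
\mathcal V_\ell=\Var\sum_{j\in\mathbb Z}h(x_j/\ell)=\frac nL\sum_{k\ne0}S(k)\,\ell^2|\hat h(\ell k)|^2 .
\end{align}
We define $K_S$ as any limit point of $4\pi^2\mathcal V_\ell/\int|k||\hat h|^2dk$, taking first $N\to\infty$ and then $\ell\to\infty$. If the limiting $S(k)/|k|$ converges as $k\to0$, its limit is $K_S/(2\pi n)$.

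\medskip\noindent{\bf Theorem 4.} {\it Under condition \eqref{region}, $0<K_S<\infty$ and $\Var(x_m-x_0)\le c\ln(2+|m|)$, with $c$ independent of $N$ and $m$. For $a\in J$ and $D\ge D_0$, Eq.~\eqref{law} also holds with $K_S$ in place of $K$.}

\medskip\noindent{\it Proof. Step 1: lower bound on $K_S$.} For a centered function $G$, let $\mu_p$ be the $p$th moment of the spectral measure of $-\cL$. Take $G=\sum_j\cos kx_j$, which is admissible. Then $\mu_0=NS(k)/2$, $\mu_1=Nk^2/2$, and $\mu_3=2\cQ[\nabla G]$ by Lemma~1. Evaluating Eq.~\eqref{Q} with translation invariance reproduces the third-moment sum rule~\cite{puff},
\[
\mu_3/\mu_1=k^4+(12T+4V_c)k^2+4\langle W''(1-\cos kr)\rangle\le k^4+2k^2\Xi_+.
\]
H\"older's inequality $\mu_1^3\le\mu_0^2\mu_3$ gives
\begin{align}
S(k)\ge\frac{|k|}{\sqrt{k^2+2\Xi_+}}.
\end{align}
Hence $K_S^{-2}$ is at most the upper limit of $a^2\Xi_+/2\pi^2$. The estimate \eqref{Xiplus} bounds this quantity. For $D<D_0$, its proof applies with $\sqrt D$ replaced by a constant.

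\medskip\noindent{\it Step 2: displacement modes.} Define $\omega(q)^2=4\sum_ms_m(1-\cos qm)$. Let $G=\sum_j\theta_j(x_j-\E x_j)$, where $\theta_j=\cos(qj+\vartheta)$ and $q$ is a nonzero lattice momentum in $(-\pi,\pi]$. Since $\sum_j\theta_j=0$, $G$ depends only on the spacings. Choose an admissible $g$ with $\cL^2g=G$ and put $\eta=\nabla g$. Then $\mu_{-1}=\E\,\theta\cdot\eta=\E|\nabla\cL g|^2$. Lemma~1 and Theorem~1 give
\[
\E\sum_{j,m}W''(r_{jm})(\eta_{j+m}-\eta_j)^2\le\mu_{-1}/2.
\]
On the other hand,
\[
\theta\cdot\eta=\frac2{\omega(q)^2}\sum_{j,m}s_m(\theta_{j+m}-\theta_j)(\eta_{j+m}-\eta_j).
\]
The Cauchy-Schwarz inequality now yields $\mu_{-1}\le|\theta|^2/\omega(q)^2$. Since $\mu_1=|\theta|^2$, we get $\Var G\le\sqrt{\mu_1\mu_{-1}}\le|\theta|^2/\omega(q)$. Different modes are uncorrelated by cyclic symmetry. For any real $\theta$ with zero sum, therefore,
\begin{align}
\Var\sum_j\theta_jx_j\le\frac1N\sum_{q\ne0}\frac{|\sum_j\theta_je^{iqj}|^2}{\omega(q)}.\label{IR}
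\end{align}

We have $1/v''(r)\le c(1+r)^5$, and $r_0$ is log-concave with mean $a$. Thus $s_1$ is bounded below uniformly in $N$, and $\omega(q)\ge|q|/c$. For $\delta_j=x_j-x_0-ja$, Eq.~\eqref{IR} gives $\E\delta_j^2\le c\ln(2+|j|)$. By log-concavity, every $L^p$ norm of $\delta_j$ is $O(\ln^{1/2}(2+|j|))$.

\medskip\noindent{\it Step 3: upper bound on $K_S$.} Let $\cN(t)=\sum_jh((x_j-x_0-t)/\ell)-n\ell\int h$, and let $m=\lfloor\ell\rfloor$. Translation invariance and cyclic symmetry give
\begin{align}
\mathcal V_\ell=\frac1{ma}\,\E\int_0^{ma+\delta_m}\cN(t)^2\,dt.\label{palm}
\end{align}
We expand $\cN(t)$ in the $\delta_j$. The zeroth-order term is $O(\ell^{-2})$ by Poisson summation. The linear term is $\sum_j\theta_j\delta_j$ with $\theta_j=\ell^{-1}h'((ja-t)/\ell)$. Again $\sum_j\theta_j=O(\ell^{-2})$, and we can make this sum zero by changing $\theta_0$, because $\delta_0=0$.

For $0\le t\le ma+|\delta_m|$, let $\mathcal I$ be the set of $j$ with $|j|a\le c\ell+|\delta_m|+|\delta_j|$. The linear term is at most $c\ell^{-1}\sum_{\mathcal I}|\delta_j|$, and the remainder is at most $c\ell^{-2}\sum_{\mathcal I}\delta_j^2$. By the moment bounds and Markov's inequality, these are $O(\ln^{1/2}\ell)$ and $O(\ell^{-1}\ln\ell)$ in every $L^p$. Up to an error $O(\ell^{-1}\ln^{3/2}\ell)$, we may thus replace $\cN$ by its linear term in Eq.~\eqref{palm}, and the upper limit by $ma$.

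Let $\underline s_m\le s_m$ be nonnegative lower bounds independent of $N$, with $\underline s_1>0$. We insert them in Eq.~\eqref{IR} and let $N\to\infty$. The transform of $\theta$ is concentrated at $q=ka/\ell$, where its modulus tends to $|k\hat h(k)|/a$. Moreover, the corresponding $\omega(q)/|q|$ tends to $(2\sum_mm^2\underline s_m)^{1/2}$ as $q\to0$. Dominated convergence gives
\[
K_S^{-2}\ge\frac{a^4}{2\pi^2}\sum_mm^2\underline s_m>0.
\]
For large $D$, Eq.~\eqref{sm} completes the proof. \eop

\section{Conclusion and discussion}\label{concl}

We have shown that a two-body condition makes the many-body ground state of penetrable dipolar bosons log-concave. This gives two-sided bounds on the Luttinger parameter, explicit regions belonging to the three phases, and the leading strong-coupling behavior of both the compressibility and the structure factor. The proof of Theorem~1 uses only the summability and smoothness of $W$, the signs of $W$ and of its first three derivatives, and the condition $C[C^2-2W(0)]\ge2|W'(0)|$. It therefore also covers the exponential interaction of Ref.~\cite{rincon}.

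The results have three limitations. At intermediate $D$, the phase boundaries are bracketed and not determined. For $D>D_{\max}(C)$, we have only the lower bounds on $K$ and the density-averaged law \eqref{L1}. Lastly, we identify the phases by the value of $K$, and we have not proved the power laws that Luttinger liquid theory associates with the first-order correlation function and the Bragg peak.

For experiments, Ref.~\cite{peng} estimates that polar molecules can reach $D\approx110$. Condition \eqref{region} then holds for $C\ge35$, and Theorem~2 gives $0.13<K<0.20$ at unit density. Within the single-mode model \eqref{H}, such a gas lies well inside the quasicrystal regime.

\begin{thebibliography}{99}
\bibitem{kao} W. Kao, K.-Y. Li, K.-Y. Lin, S. Gopalakrishnan, and B. L. Lev, Science {\bf371}, 296 (2021).
\bibitem{li} K.-Y. Li {\it et al.}, Phys. Rev. A {\bf107}, L061302 (2023).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf130}, 1605 (1963).
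\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf47}, 1840 (1981).
\bibitem{arkhipov} A. S. Arkhipov, G. E. Astrakharchik, A. V. Belikov, and Yu. E. Lozovik, JETP Lett. {\bf82}, 39 (2005).
\bibitem{citro} R. Citro, E. Orignac, S. De Palo, and M. L. Chiofalo, Phys. Rev. A {\bf75}, 051602(R) (2007).
\bibitem{astra} G. E. Astrakharchik and Yu. E. Lozovik, arXiv:0709.4609.
\bibitem{depalo} S. De Palo, R. Citro, and E. Orignac, Phys. Rev. B {\bf101}, 045102 (2020).
\bibitem{peng} L. Peng, J. Pan, S. Yi, and T. Shi, arXiv:2405.16553.
\bibitem{rincon} J. Rinc\'on, M. Ganahl, and G. Vidal, Phys. Rev. B {\bf92}, 115107 (2015).
\bibitem{bfm} G. Benfatto, P. Falco, and V. Mastropietro, Phys. Rev. Lett. {\bf104}, 075701 (2010).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, in {\it Functional Integration and Its Applications}, edited by A. M. Arthurs (Clarendon, Oxford, 1975); J. Funct. Anal. {\bf22}, 366 (1976).
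\bibitem{JJ} S. Jansen and P. Jung, Commun. Math. Phys. {\bf331}, 1133 (2014).
\bibitem{ACH} B. Andrews, J. Clutterbuck, and D. Hauer, arXiv:1711.02779.
\bibitem{CF} G. Crasta and I. Fragal\`a, arXiv:2006.07192.
\bibitem{YZ} D. Ye and D. Zhang, arXiv:2609.06223.
\bibitem{sinha} S. Sinha and L. Santos, Phys. Rev. Lett. {\bf99}, 140406 (2007); F. Deuretzbacher, J. C. Cremon, and S. M. Reimann, Phys. Rev. A {\bf81}, 063616 (2010).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).
\bibitem{mccann} R. J. McCann, Adv. Math. {\bf128}, 153 (1997).
\bibitem{ledoux} M. Ledoux, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf28}, 435 (1995).
\bibitem{CS} J. A. Carrillo and D. Slep\v{c}ev, Calc. Var. Partial Differ. Equ. {\bf36}, 547 (2009).
\bibitem{AC} B. Andrews and J. Clutterbuck, J. Am. Math. Soc. {\bf24}, 899 (2011).
\bibitem{SWYY} I. M. Singer, B. Wong, S.-T. Yau, and S. S.-T. Yau, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf12}, 319 (1985).
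\bibitem{ARS} J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.
\bibitem{LV} L. Lov\'asz and S. Vempala, Random Struct. Algorithms {\bf30}, 307 (2007).
\bibitem{puff} R. D. Puff, Phys. Rev. {\bf137}, A406 (1965).
\end{thebibliography}

\end{document}
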